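\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Mb}{{\overline M}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nov}{{\rm Nov}}

\begin{document}

\title[Novikov torsion and periodic solutions]{Novikov torsion and periodic solutions of locally Hamiltonian equations}
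\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the contractible one-periodic solutions of a nondegenerate locally Hamiltonian equation satisfy the Novikov inequalities over the integers, torsion included, in the grading modulo twice the minimal Chern number. The closed symplectic manifold and the Calabi invariant are arbitrary. This extends the integral Arnold inequality of Bai and Xu to all symplectic isotopies. It also gives the Novikov Betti number bound over every field, as conjectured by L\^e. The bound is attained in examples where its $\Z$-graded version fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One-periodic solutions of a time-dependent system take the place of the stationary points of an autonomous one, and one expects topology to constrain their number in the same way. We study this question for locally Hamiltonian systems on a closed connected symplectic manifold $(M^{2n},\om)$.

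Define $L_\om:TM\to T^*M$ by $L_\om(V)=-\om(V,\cdot)$. By \cite[Lemma 2.1]{LO1995}, a symplectic isotopy can be deformed, without moving its endpoint, into the flow of an equation
\begin{equation}\label{eq:lham}
\dot x(t)=L_\om^{-1}(\theta+dH_t)(x(t)),
\end{equation}
where $\theta$ is a closed 1-form and $H\in C^\infty(S^1\times M)$. The class $[\theta]$ is the {\it Calabi invariant}, or flux. Let $\Pp(\om,\theta,H)$ be the set of contractible one-periodic solutions. A solution is {\it nondegenerate} if $1$ is not an eigenvalue of the linearized time-one map at $x(0)$.

Let $N\ge0$ be given by $c_1(\pi_2(M))=N\Z$, and put $\Z_{2N}=\Z/2N\Z$, so that $\Z_0=\Z$. A nondegenerate contractible solution has a Conley--Zehnder index in $\Z_{2N}$. We normalize it to be the Morse index when $\theta=0$ and $H$ is a $C^2$-small Morse function. The solutions of index $i$ form the set $\Pp_i(\om,\theta,H)$.

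Let $\Gamma\subset\R$ be the group of periods of $\theta$. It is the deck group of the smallest covering $\widetilde M$ on which $\theta$ is exact, with $g\in\Gamma$ raising a primitive by $g$. The Novikov ring $\Nov$ consists of the formal integral combinations of elements of $\Gamma$ having finitely many terms above any given real number. It is a principal ideal domain \cite[Chapter 1]{Farber2004}. The Novikov homology is
$$HN_*(M,[\theta])=H_*\big(\Nov\otimes_{\Z[\Gamma]}C_*(\widetilde M)\big).$$
For $i\in\Z_{2N}$, let $b_i$ be the rank of $\bigoplus_{j\equiv i}HN_j(M,[\theta])$, and let $q_i$ be the least number of generators of its torsion submodule. Novikov Betti numbers over a field $\F$ are defined in the same way, with $\F$ in place of $\Z$.

L\^e and Ono \cite{LO1995} bounded the number of solutions by Novikov Betti numbers under a monotonicity assumption. Ono \cite{Ono2005} removed the assumption at the cost of replacing $[\theta]$ by a generic class. For $[\theta]\ne0$, the best general result known to us is the following; see also \cite{LO2020}.

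\begin{proposition}[L\^e \cite{Le2015}]\label{prop:le}
If the elements of $\Pp(\om,\theta,H)$ are nondegenerate, their number is at least the total Novikov Betti number of $[\theta]$ over $\Q$. On a weakly monotone manifold, $\Q$ may be replaced by any field.
\end{proposition}

L\^e conjectured in \cite[\S5]{Le2015} that the restriction to $\Q$ is never needed. For $[\theta]=0$ more is known. The rational bound \cite{FO1999,LT1998} was extended to finite fields by Abouzaid and Blumberg \cite{AB2021}, and then to the integers; see also \cite{Rezchikov2022}.

\begin{proposition}[Bai--Xu {\cite[Theorem A]{BX2022}}]\label{prop:bx}
If $[\theta]=0$ and \eqref{eq:lham} is nondegenerate, then it has at least $\sum b_i+2\sum q_i$ one-periodic solutions.
\end{proposition}

Our result contains both propositions.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(M^{2n},\om)$ be any closed connected symplectic manifold, and let $\theta$ be any closed 1-form. If the elements of $\Pp(\om,\theta,H)$ are nondegenerate, then
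$$\#\Pp_i(\om,\theta,H)\ge b_i+q_i+q_{i-1}\qquad\text{for every }i\in\Z_{2N}.$$
In particular $\#\Pp(\om,\theta,H)\ge\sum_ib_i+2\sum_iq_i$.
\end{theorem}

\begin{corollary}\label{cor:main}
{\rm(1)} Under the same assumptions, $\#\Pp(\om,\theta,H)$ is at least the total Novikov Betti number of $[\theta]$ over any field.

{\rm(2)} If $HN_*(M,[\theta])\ne0$, then \eqref{eq:lham} has a contractible one-periodic solution, with no nondegeneracy assumption.
\end{corollary}

\begin{remark}
For $[\theta]\neq0$, the torsion of Novikov homology need not be detected by the Novikov Betti numbers over any field. The module $\Z((z))/(2z^2-3z+2)$ is an example. In Section \ref{sec:concl} we give manifolds on which all these Betti numbers vanish while our bound is arbitrarily large. We also deduce from \cite{OpenAI2026} that the cyclic grading cannot be replaced by the $\Z$-grading, even when $[\theta]\ne0$.
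\end{remark}

The only Floer theory we import is the integral {\it Hamiltonian} theory of Bai and Xu \cite{BX2022,BX2026}. After a perturbation, $[\theta]=\lambda\xi$ with $\xi$ integral. We approximate \eqref{eq:lham} by Hamiltonian equations on the finite cyclic coverings associated with $\xi$ and take a limit of their Floer complexes. The limit has no deck symmetry, but a continuation map serves as a substitute and turns it into a finitely generated free complex over a Novikov ring. We then let $\lambda$ move to $0$. The Novikov ring changes with $\lambda$, and so may the torsion of the complex. What stays constant are certain ranks obtained by evaluating the deck variable at a $p$-adic number of absolute value less than one. These ranks detect the numbers $q_i$.

The strategy of varying $\lambda$, and the estimate of distance by energy that makes it possible, come from \cite{LO1995,Ono2005,Le2015}. Testing Novikov homology at algebraic numbers and on cyclic coverings is familiar in finite dimensions; see \cite{Farber2004}.

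Section \ref{sec:floer} states the Hamiltonian input. In Section \ref{sec:fn} we construct Floer--Novikov chain complexes, and in Section \ref{sec:ranks} we prove the invariance of their ranks. Section \ref{sec:main} contains the proof of the Main Theorem, and a second proof of Corollary \ref{cor:main}(1) that needs only the statement of the Hamiltonian Arnold inequality. Examples and remarks are in Section \ref{sec:concl}.

\section{Floer chain complexes on compact symplectic manifolds}\label{sec:floer}

Let $(W,\om)$ be closed, with $[\om]$ integral. Fix a compatible almost complex structure $J$, and a Morse function $f$ with a Morse--Smale gradient. In this section a {\it Hamiltonian} is either a function $G\in C^\infty(S^1\times W)$ whose one-periodic orbits are all nondegenerate, or the zero function. Put $X_G=L_\om^{-1}(dG_t)$.

A {\it generator} of $G\ne0$ is a pair $(x,a)$, where $x$ is a contractible one-periodic orbit and $a\in\R$ is congruent modulo $\Z$ to the area of a disk bounding $x$. A generator of $G=0$ is a pair $(x,a)$, where $x$ is a critical point of $f$, viewed as a constant loop, and $a\in\Z$. Set
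$$\Aa(x,a)=-a+\int_0^1G(t,x(t))\,dt,\qquad T(x,a)=(x,a+1).$$
We usually write $x$ for $(x,a)$. The generators span a finitely generated free $\Z_{2N}$-graded module $CF(G)$ over $\Z((T))$.

Fix a smooth $\beta:\R\to[0,1]$ with $0\le\beta'\le2$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. For Hamiltonians $G^0,G^1,G^2$ and $r\ge0$, consider the equation
\begin{gather}
\p_su+J(\p_tu-X_{K_s}(u))=0,\label{eq:floer}\\
K_s=G^0+\beta(s)(G^1-G^0)+\beta(s-r)(G^2-G^1).\notag
\end{gather}
A {\it stable solution for the triple $(G^0,G^1,G^2)$} from $(x,a)$ to $(y,b)$ is an element of the usual Gromov--Floer compactification. It is a finite chain of finite energy cylinders with matching limits, with $J$-holomorphic spheres attached, of total area $b-a$. The chain consists of Floer cylinders of $G^0$, one solution of \eqref{eq:floer}, and Floer cylinders of $G^2$, in this order. If $G^1\ne0$ we also allow $r=\infty$. The solution of \eqref{eq:floer} is then replaced by one for $G^0+\beta(s)(G^1-G^0)$, Floer cylinders of $G^1$, and one for $G^1+\beta(s)(G^2-G^1)$.

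The chain starts at $x$ if $G^0\ne0$. If $G^0=0$, it starts at a point reached from $x$ by a possibly broken negative gradient line of $f$. The same convention applies at $y$. For $r=0$ the function $G^1$ plays no role, and we speak of a stable solution {\it for the pair} $(G^0,G^2)$.

The energy $E(u)$ is the sum of $\iint|\p_su|^2$ over the cylinders and of the areas of the spheres. It satisfies
\begin{equation}\label{eq:energy}
E(u)=\Aa(x)-\Aa(y)+\iint(\p_sK_s)(t,u(s,t))\,ds\,dt.
\end{equation}

\begin{proposition}[Bai--Xu]\label{prop:package}
There are $\Z((T))$-linear maps, depending on auxiliary choices, with the following properties.
\begin{enumerate}
\item $CF(G)$ has a differential $\p$. For $G=0$ it is the Morse differential.
\item If $G^0,G^1$ are not both zero, there is a chain map $\phi^{01}:CF(G^0)\to CF(G^1)$ of degree zero.
\item If $G^1\ne0$, there is a map $\Theta$ with $\phi^{12}\phi^{01}-\phi^{02}=\p\Theta+\Theta\p$. The three chain maps may be chosen arbitrarily, except when $G^0=G^2=0$. In that case $\phi^{02}$ stands for a chain map equal to the identity plus terms with positive powers of $T$.
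\item If the $(x,y)$ entry of $\p$, $\phi^{jl}$ or $\Theta$ is nonzero, there is a stable solution from $x$ to $y$ for $(G,G)$, $(G^j,G^l)$ or $(G^0,G^1,G^2)$, respectively.
\item Suppose that $G^0,G^1\neq0$ agree near an orbit $x$, and that the only stable solution from $x$ to $x$ for $(G^0,G^1)$ is $u(s,t)=x(t)$. Then the $(x,x)$ entry of $\phi^{01}$ is $\pm1$.
\end{enumerate}
\end{proposition}

Items (1)--(3) are \cite[Theorems A, B, E]{BX2026} and, for $G^0=G^2=0$, the homotopy constructed for \cite[Theorem C]{BX2022}; compare \cite[Theorem F]{BX2026}. We have changed the sign of the Hamiltonian and sent a sphere class $A$ to $T^{\om(A)}$. The maps in (2) are the continuation, PSS and SSP maps.

Items (4) and (5) are not separate theorems there, but record how the maps are defined. Each entry is the virtual count of a compactified moduli space of the above equations. The count is made with small abstract perturbations of a Kuranishi section, and the equations themselves are not perturbed (see also the introduction of \cite{BSWX2026}). An empty space counts $0$, and a single regular point without automorphisms counts $\pm1$. The stationary cylinder in (5) is regular because $x$ is nondegenerate.

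Adding a constant to a nonzero Hamiltonian changes only the action. All choices can be transported by a diffeomorphism preserving $\om$, $J$, $f$ and its gradient.

\section{Floer--Novikov chain complexes via cyclic coverings}\label{sec:fn}

In this section and the next, $[\om]$ is integral and $\xi:\pi_1(M)\to\Z$ is an epimorphism. Let $\Mb$ be the associated infinite cyclic covering. Choose a smooth function $h$ on $\Mb$ with $dh$ the lift of a form in the class $\xi$, and let $S$ be the deck transformation with $h\circ S=h-1$. We fix $J$, $f$ and its gradient on $M$, and lift them to all coverings. For a loop $\sigma$ in $\Mb$ we write $h(\sigma)=\int_0^1h(\sigma(t))\,dt$. The symbol $\|\cdot\|$ denotes the $L^2$-norm over $S^1$.

\subsection{Tame Hamiltonian functions and their models}

Let $\Hh_\lambda$ be the set of functions $\lambda h+H$ on $S^1\times\Mb$ with $H\in C^\infty(S^1\times M)$. As in \cite{Le2015}, we call $\lambda$ the {\it weight}. For $G\in\Hh_\lambda$, the field $X_G$ descends to $M$. We call $G$ nondegenerate if all one-periodic orbits in $M$ are. A generic element of $\Hh_\lambda$ is nondegenerate. From now on $G$ is nondegenerate or is the zero function, which has weight $0$.

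\begin{definition}
$G$ is {\it $\kappa$-tame} if there is $\eta\in\Hh_1$ with $|d\eta_t|\le\kappa$ such that, for every contractible loop $\sigma$ in $\Mb$,
\begin{equation}\label{eq:tame}
\Big|\int_0^1d\eta_t(Jw)\,dt\Big|\le\kappa\|w\|^2,\qquad\text{where }w=\dot\sigma-X_G(\sigma).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:tame}
{\rm(1)} The zero function is $\kappa$-tame for some $\kappa$.

{\rm(2)} Let $G\in\Hh_\lambda$ be nondegenerate. There is $\kappa$ such that $G$ is $\kappa$-tame and, for all $\mu$ near $\lambda$, the set $\Hh_\mu$ contains a nondegenerate $\kappa$-tame function.
\end{lemma}

\begin{proof}
(1) Take $\eta=h$. The left side of \eqref{eq:tame} is the absolute value of the integral over $\sigma$ of the 1-form $dh\circ J$, which is lifted from $M$. This is at most a constant times the square of the length of $\sigma$. For short loops use Stokes' formula and the isoperimetric inequality; for long loops it is trivial.

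(2) We follow \cite[\S5]{LO1995}. The graphs of the contractible orbits are finitely many disjoint circles in $S^1\times M$, and the covering is trivial near them. So some $\eta\in\Hh_1$ is locally constant over a neighborhood $U$ of these graphs. By the Arzel\`a--Ascoli theorem there is $c\in(0,1)$ such that every contractible loop with $\|\dot\sigma-X_G(\sigma)\|\le2c$ has its graph over $U$.

For $\mu$ near $\lambda$, the function $G'=G+(\mu-\lambda)\eta\in\Hh_\mu$ is nondegenerate and $|X_{G'}-X_G|\le c$. Let $w=\dot\sigma-X_{G'}(\sigma)$. If $\|w\|\le c$, the left side of \eqref{eq:tame} vanishes. Otherwise it is at most $c^{-1}\sup|d\eta_t|\,\|w\|^2$.
\end{proof}

Fix a smooth $10$-periodic function $\gamma:\R\to\R$ with $|\gamma'|\le1$ and $\gamma(a)=a$ for $|a|\le2$. Then $|\gamma|\le5$. Put
$$M_k=\Mb/S^{10k},\qquad h_k=k\,\gamma(h/k)\in C^\infty(M_k).$$
The closed symplectic manifold $M_k$ has the same $\pi_2$ as $M$, and hence the same $N$. We regard functions on $M_k$ as functions on $\Mb$.

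\begin{definition}
A {\it model} $\bG$ of a nondegenerate $G\in\Hh_\lambda$ is a sequence of nondegenerate Hamiltonians $G_k$ on $M_k$, with choices defining $CF(G_k)$, such that
\begin{enumerate}
\item[(a)] $G_k=G$ on $\{|h|\le k-c\}$, for some constant $c$;
\item[(b)] for every $l$, the $C^l$-norm of $G_k-\lambda h_k$ is bounded uniformly in $k$.
\end{enumerate}
The zero function has the single model $\mathbf0$, given by $G_k=0$.
\end{definition}

Models exist. If $G=\lambda h+H$, add to $\lambda h_k+H$ a generic function of $C^k$-norm at most $1$ that vanishes to infinite order on $\{|h|\le k\}$. Orbits inside this set are already nondegenerate, and standard transversality applies to the others.

By (b), the fields $X_{G_k}$ and their derivatives are bounded uniformly in $k$. Generators of $G$ on $\Mb$ are defined as in Section \ref{sec:floer}. Each of them is a generator of $G_k$ for large $k$, with the same action and index. For $\mu\in\R$ define the {\it level}
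$$\ell_\mu(x)=\Aa(x)+(\mu-\lambda)h(x).$$
Then $\ell_\mu(S^aT^bx)=\ell_\mu(x)-\mu a-b$. There are finitely many generators modulo $S$ and $T$. Hence a set of generators on which $h$ and $\ell_\mu$ are bounded is finite.

\subsection{The energy estimate}

We call a finite collection of models {\it admissible for $\mu$} if, for some $\kappa$, the underlying functions are all $\kappa$-tame and their weights differ from $\mu$ by at most $\delta:=1/(100\kappa)$.

\begin{lemma}\label{lem:energy}
Let $\bG^0,\bG^1,\bG^2$ be admissible for $\mu$. There is a constant $C$ with the following property. Let $x$ and $y$ be generators of $G^0$ and $G^2$ on $\Mb$, and let $k$ be large, depending on $x$ and $y$. Then every stable solution $u$ from $x$ to $y$ for $(G^0_k,G^1_k,G^2_k)$ lifts to one from $x$ to $y$ in $\Mb$, and
\begin{align}
|h(\sigma)-h(x)|&\le2\kappa E(u)+C,\label{eq:dist}\\
E(u)&\le2\big(\ell_\mu(x)-\ell_\mu(y)\big)+C.\label{eq:level}
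\end{align}
Here $\sigma$ is any loop $u(s,\cdot)$ on a cylinder of $u$, any limit loop, or any point on a gradient line of $u$.
\end{lemma}

\begin{proof}
Write $E=E(u)$, and let $\lambda_j$ be the weights. The constants $C$ below do not depend on $x,y,k,r,u$. Lift $u$ starting at $x$. The loops $\sigma$ form a continuous path of contractible loops. By the equation,
\begin{equation}\label{eq:length}
{\rm length}(u(s,\cdot))\le\|\p_su\|+C.
\end{equation}

\underline{Step 1.} We prove \eqref{eq:dist} on any initial part of the path on which $|h(\sigma)|\le k/2$. This part has at most three portions on which the Hamiltonian is one of the $G^j_k$, at most two on which it depends on $s$, and at most two broken gradient lines.

On a portion of the first kind, let $\eta$ be the function in \eqref{eq:tame} for $G^j$, and let $w=\p_tu-X_{G^j_k}(u)=J\p_su$. We claim that
$$\Big|\frac d{ds}\int_0^1\eta(t,u(s,t))\,dt\Big|\le\kappa\|\p_su\|^2.$$
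If $\|w\|\ge1$, this follows from $|d\eta_t|\le\kappa$. Otherwise the loop has bounded length, so it lies in the region where $G^j_k=G^j$, and \eqref{eq:tame} applies. Since $\eta-h$ is bounded, these portions together change $h(\sigma)$ by at most $\kappa E+C$.

The portions of the second kind have total $s$-length at most $2$. They change $h(\sigma)$ by at most $C\sqrt E\le\kappa E+C$.

For the gradient lines, choose $\eta$ locally constant near the critical points of $f$, with $\eta-h$ lifted from $M$. Then $|d\eta(\nabla f)|\le C|\nabla f|^2$. So $h$ changes by at most $C(\max f-\min f)+C$ along a broken gradient line.

\underline{Step 2.} Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be the averages over $u$ for the probability measures $\beta'(s)\,ds\,dt$ and $\beta'(s-r)\,ds\,dt$. For $r=\infty$ they are taken on the two $s$-dependent cylinders. By \eqref{eq:energy} and (b),
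\begin{equation}\label{eq:curv}
E\le\Aa(x)-\Aa(y)+(\lambda_1-\lambda_0)\langle h_k\rangle_1+(\lambda_2-\lambda_1)\langle h_k\rangle_2+C.
\end{equation}
Since $|h_k|\le5k$, we get $E\le\Aa(x)-\Aa(y)+20\delta k+C$. So $2\kappa E$ is at most $2k/5$ plus a constant depending on $x$ and $y$. For large $k$, Step 1 now gives $|h(\sigma)|<k/2$ on the initial part. By continuity this part is the whole path, which proves \eqref{eq:dist}. Different lifts of $y$ from $M_k$ have values of $h$ at least $10k$ apart, so the lifted solution ends at $y$.

\underline{Step 3.} For large $k$ we have $k\gamma(h(x)/k)=h(x)$, so $|h_k-h(x)|\le|h-h(x)|$ at every point of $\Mb$. By \eqref{eq:dist} and \eqref{eq:length},
\begin{equation}\label{eq:average}
|\langle h_k\rangle_j-h(x)|\le2\kappa E+C+C\sqrt E\le3\kappa E+C.
\end{equation}
We also have
$$\ell_\mu(x)-\ell_\mu(y)=\Aa(x)-\Aa(y)+(\lambda_2-\lambda_0)h(x)+(\mu-\lambda_2)(h(x)-h(y)).$$
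Together with \eqref{eq:curv} and \eqref{eq:dist}, this gives $E\le\ell_\mu(x)-\ell_\mu(y)+14\delta\kappa E+C$. Since $14\delta\kappa<1/2$, we obtain \eqref{eq:level}.
\end{proof}

\subsection{Passing to the limit}

The counts on $M_k$ need not stabilize, so we use an ultrapower. Fix a nonprincipal ultrafilter on the positive integers. Let $R$ be the ring of sequences of integers modulo those that vanish on a member of the ultrafilter. It is an integral domain with $R/mR=\Z/m\Z$ for $m\ge1$. In particular, it maps to the ring of $p$-adic integers for every prime $p$.

Let $CFN^\mu(\bG)$ be the module of formal $R$-linear combinations of generators of $G$ on $\Mb$ having finitely many terms above any given level $\ell_\mu$. The level of a combination is the largest level of its terms. A map between such modules is {\it bounded} if it is $R[T^{\pm1}]$-linear and raises the level by at most a constant. A bounded map is determined by its values on generators. We write $\simeq$ for chain homotopy by a bounded map.

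Take one of the maps of Proposition \ref{prop:package} on each $M_k$. For generators $x,y$ on $\Mb$, the sequence of its $(x,y)$ entries defines an element of $R$. These elements form the {\it limit matrix}, which does not involve $\mu$.

\begin{proposition}\label{prop:limit}
For models admissible for $\mu$, the limit matrices define bounded maps between the modules $CFN^\mu$. They satisfy the identities in Proposition \ref{prop:package}{\rm(1)--(3)}.
\end{proposition}

\begin{proof}
If a limit entry is nonzero, there are stable solutions for arbitrarily large $k$. By Lemma \ref{lem:energy} and $E\ge0$,
\begin{equation}\label{eq:support}
\ell_\mu(y)\le\ell_\mu(x)+C,\qquad|h(y)-h(x)|\le4\kappa\big(\ell_\mu(x)-\ell_\mu(y)\big)+C.
\end{equation}
So for fixed $x$, only finitely many $y$ above a given level occur, and the map is bounded.

Fix $x$ and $y$, and consider the $(x,y)$ entry of a composition in one of the identities on $M_k$. A nonzero term involves an intermediate generator $x'$, and gives a stable solution from $x$ to $y$ broken at $x'$. Lemma \ref{lem:energy} bounds its energy and $h(x')$ independently of $k$. Apply \eqref{eq:energy} to the part from $x$ to $x'$. Its energy is bounded, and so is the integral term, by (b) and \eqref{eq:average}. Hence $\Aa(x')$ is bounded too. Thus $x'$ lies in a finite set of generators on $\Mb$ that does not depend on $k$. The entry of the identity is therefore one fixed polynomial relation, valid for all large $k$, and it holds in $R$.
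\end{proof}

We denote a limit of the chain maps from $\bG$ to $\bG'$ by $\phi_{\bG'\bG}$.

\begin{lemma}\label{lem:triangular}
Let $\bG,\bG'$ be models of the same nondegenerate $G\in\Hh_\lambda$, and fix $\phi=\phi_{\bG'\bG}$. There are $\eps,\hbar>0$ such that, for $|\mu-\lambda|\le\eps$ and every generator $x$,
$$\phi(x)=\pm x+(\text{terms of level at most }\ell_\mu(x)-\hbar).$$
In particular $\phi$ has a bounded inverse.
\end{lemma}

\begin{proof}
Fix $x,y$ with $\Aa(y)\ge\Aa(x)$, and let $u$ be a stable solution from $x$ to $y$ on $M_k$, with $k$ large. By Lemma \ref{lem:energy} with $\mu=\lambda$, the numbers $E(u)$ and $h(u(s,\cdot))$ are bounded independently of $k$.

The function $G'_k-G_k$ is uniformly bounded and vanishes on $\{|h|\le k-c\}$. If a loop $u(s,\cdot)$ leaves this set, then \eqref{eq:length} shows that $\|\p_su\|$ is at least a fixed positive multiple of $k$. The set of such $s$ has measure $O(k^{-2})$. So \eqref{eq:energy} gives $E(u)=O(k^{-2})$.

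For large $k$ there is then too little energy for a nonconstant sphere. The data are uniformly bounded with all derivatives, so the usual bubbling argument bounds $|du|$ independently of $k$. Hence no loop leaves $\{|h|\le k-c\}$, and $E(u)=\Aa(x)-\Aa(y)\le0$. It follows that $y=x$ and that $u$ is stationary.

By Proposition \ref{prop:package}(4) and (5), the diagonal entries of $\phi$ are $\pm1$, and every other nonzero entry has $D:=\Aa(x)-\Aa(y)>0$. By \eqref{eq:support}, $|h(x)-h(y)|\le4\kappa D+C$. So the pairs with $D\le1$ are finite in number modulo the diagonal action of $S$ and $T$, which preserves $D$. Thus $D\ge2\hbar$ for some $\hbar>0$, and $|h(x)-h(y)|\le C'D$ for some $C'$. For $\eps=\min(\delta,1/(2C'))$ we get $\ell_\mu(x)-\ell_\mu(y)\ge D/2\ge\hbar$. The inverse is given by a geometric series.
\end{proof}

\subsection{The action of the Novikov ring}

Let $\Lambda_\mu$ be the ring of series $\sum_{a,b\in\Z}c_{ab}z^aT^b$, with $c_{ab}\in R$, that have finitely many nonzero terms with $\mu a+b\le c$ for every $c$. It is an integral domain, since the part of a product on which $\mu a+b$ is least is the product of the corresponding parts in $R[z^{\pm1},T^{\pm1}]$.

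Let $\bG$ be a model of a nondegenerate $G\in\Hh_\lambda$. The functions $G_k\circ S^{-1}-\lambda$, with the transported choices, form another model $S\bG$ of $G$. Transport by $S$ is a chain isomorphism $S_*:CFN^\mu(\bG)\to CFN^\mu(S\bG)$ sending $x$ to $\pm Sx$. Fix maps $\phi_{\bG,S\bG}$ and $\phi_{\bG\bG}$, which we treat from now on as part of the model, and put
$$\tau=\phi_{\bG,S\bG}\circ S_*.$$
Let $I(\bG)=[\lambda-\eps,\lambda+\eps]$ be an interval on which Lemma \ref{lem:triangular} holds for both maps. For the zero model, put $S\mathbf0=\mathbf0$, $\tau=S_*$ and $I(\mathbf0)=\{0\}$.

Let $x_1,\dots,x_P$ represent the generators of $G$ modulo $S$ and $T$. For $G\ne0$ they correspond to the contractible one-periodic orbits in $M$.

\begin{proposition}\label{prop:free}
Let $\mu\in I(\bG)$, and let $z$ act by $\tau$. Then $CFN^\mu(\bG)$ is a complex of free $\Lambda_\mu$-modules with basis $x_1,\dots,x_P$. The level of $\sum c_{abj}z^aT^bx_j$ is the largest of the numbers $\ell_\mu(x_j)-\mu a-b$ with $c_{abj}\ne0$. The entries of $\p$ in this basis are formal series that do not depend on $\mu$.
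\end{proposition}

\begin{proof}
For $\bG=\mathbf0$ this is clear. Otherwise Lemma \ref{lem:triangular} gives, for all $a,b\in\Z$,
$$\tau^aT^bx_j=\pm S^aT^bx_j+(\text{terms whose level is lower by at least }\hbar).$$
The elements $S^aT^bx_j$ run once through all generators. So the map $\pm S^aT^bx_j\mapsto\tau^aT^bx_j$ has the form $1-V$, where $V$ lowers the level by at least $\hbar$. It is a level preserving automorphism with inverse $\sum_{m\ge0}V^m$. This proves freeness and the formula for the level.

Each entry of $\tau^a$ and of $\sum V^m$ is a finite sum of products of entries of limit matrices, and does not depend on $\mu$. Finally, $\p$ is bounded and commutes with $\tau$ and $T$, so it is $\Lambda_\mu$-linear.
\end{proof}

Note that $CFN^0(\mathbf0)$ is the lifted Morse complex of $\Mb$, with scalars extended from $\Z[z^{\pm1}]$ to $\Lambda_0$.

\section{The $p$-adic ranks of Floer--Novikov chain complexes}\label{sec:ranks}

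\subsection{Novikov rings and their prime ideals}

A {\it test point} is a pair $e=(E,\zeta)$ of one of two kinds: $E=\F_p((z))$ and $\zeta=z$, or $E$ is a finite extension of $\Q_p$ and $\zeta\in E$ is a nonzero element of positive valuation. We scale the valuation $v$ of $E$ so that $v(\zeta)=1$. In both cases $R$ maps to the valuation ring of $E$ through the $p$-adic integers.

Let $\mu\ge0$ and $F=\sum_bF_b(z)T^b\in\Lambda_\mu$. In each $F_b$ the powers of $z$ are bounded below, so $F_b(\zeta)\in E$ is defined. Put
$$\pp_\mu(e)=\{F\in\Lambda_\mu\mid F_b(\zeta)=0\text{ for all }b\}.$$
Whether a given series satisfies this condition does not depend on $\mu$.

\begin{lemma}\label{lem:prime}
$\pp_\mu(e)$ is a prime ideal of $\Lambda_\mu$.
\end{lemma}

\begin{proof}
Consider the series $\sum_bc_bT^b$ over $E$ that have, for every $c$, finitely many nonzero terms with $\mu v(c_b)+b\le c$. They form a ring. For $\mu=0$ it is $E((T))$, and for $\mu>0$ it is the ring of Laurent series converging on a circle. It is a domain because the Gauss valuation $\min_b(\mu v(c_b)+b)$ is additive on products.

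Since $v(F_b(\zeta))$ is at least the least power of $z$ in $F_b$, the map $F\mapsto\sum F_b(\zeta)T^b$ takes values in this ring. It is a ring homomorphism by continuity, and its kernel is $\pp_\mu(e)$.
\end{proof}

\subsection{Two algebraic lemmas}

Let $\Lambda$ be an integral domain, and let $\pp,\pp'$ be prime ideals. Write $\rk_\pp$ for the rank of a map over the fraction field of $\Lambda/\pp$. For a $\Z_{2N}$-graded complex $C$ of projective modules of finite total rank, with $\p_i:C_i\to C_{i-1}$, put
$$\nu_i(C)=\rk C_i-\rk_\pp\p_{i+1}-\rk_{\pp'}\p_i.$$
We allow two different primes because torsion in different degrees may live at different primes.

\begin{lemma}\label{lem:dominate}
We have $0\le\nu_i(C)\le\rk C_i$. If $\Phi:C\to C'$ and $\Psi:C'\to C$ are chain maps and $\Psi\Phi$ is a homotopy equivalence, then $\nu_i(C)\le\nu_i(C')$.
\end{lemma}

\begin{proof}
The rank at a prime is at most the rank over the fraction field of $\Lambda$, where $\rk\p_{i+1}+\rk\p_i\le\rk C_i$. This gives the first claim.

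For the second, we may assume that $1-\Psi\Phi$ is null-homotopic. Then it factors through the cone $Z$ of the identity of $C$. So $C$ is a retract of the complex $C'\oplus Z$, that is, $C'\oplus Z\cong C\oplus C''$ for some complex $C''$ of projective modules. The differential $Z_i\to Z_{i-1}$ has rank $\rk C_{i-1}$ at every prime, so $\nu_i(Z)=0$. By additivity, $\nu_i(C')=\nu_i(C)+\nu_i(C'')\ge\nu_i(C)$.
\end{proof}

Our continuation maps commute with $z$ only up to homotopy. The next lemma corrects this. In it, $C$ and $C'$ are finitely generated free complexes over $\Lambda_\mu$, with levels as in Proposition \ref{prop:free}. Every $\Lambda_\mu$-linear map between them is bounded.

\begin{lemma}\label{lem:linear}
{\rm(1)} If $\phi:C\to C'$ is a bounded chain map with $\phi z\simeq z\phi$, then $\phi\simeq\Phi$ for some $\Lambda_\mu$-linear chain map $\Phi$.

{\rm(2)} A $\Lambda_\mu$-linear chain map with a bounded homotopy inverse, up to bounded homotopies, is a homotopy equivalence over $\Lambda_\mu$.
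\end{lemma}

\begin{proof}
Let $\Bb$ be the complex of bounded maps $C\to C'$ of all degrees. The map $\Delta(\phi)=\phi z-z\phi$ is a chain endomorphism of $\Bb$. Its kernel is ${\rm Hom}_{\Lambda_\mu}(C,C')$, because bounded maps are continuous.

We claim that $\Delta$ is onto. Let $Q\in\Bb$ raise the level by at most $c$. Set $Y(x_j)=0$ on the basis, and define $Y(z^ax_j)$ for all $a\in\Z$ by the recursion
$$Y(z^{a+1}x_j)=zY(z^ax_j)+Q(z^ax_j).$$
Multiplication by $z$ lowers the level by exactly $\mu$. Induction in both directions therefore gives $\ell_\mu(Y(z^ax_j))\le\ell_\mu(z^ax_j)+c+\mu$. So $Y$ extends to a bounded map, and $\Delta Y=Q$.

We thus have a short exact sequence of complexes
$$0\to{\rm Hom}_{\Lambda_\mu}(C,C')\to\Bb\xrightarrow{\ \Delta\ }\Bb\to0.$$
Its long exact sequence gives (1).

For (2), let $Z$ be the cone of the given map. It has a bounded contraction, so the complex of bounded maps $Z\to Z$ is acyclic. By the same sequence, ${\rm Hom}_{\Lambda_\mu}(Z,Z)$ is acyclic. Hence $Z$ is contractible over $\Lambda_\mu$.
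\end{proof}

\subsection{Invariance of the ranks}

Fix $i$ and two test points $e,e'$. For a model $\bG$ of weight $\lambda\ge0$, and for $\mu\in I(\bG)$ with $\mu\ge0$, put
$$\nu_i(\bG)=\nu_i(CFN^\mu(\bG)),\qquad\text{using }\pp=\pp_\mu(e),\ \pp'=\pp_\mu(e').$$
This does not depend on $\mu$. Indeed, by Proposition \ref{prop:free} the minors of $\p$ are the same formal series for all $\mu$, and ranks are determined by which minors lie in the prime ideal.

\begin{proposition}\label{prop:compare}
Let $\bG,\bG'$ be admissible for $\mu\ge0$, with $\mu\in I(\bG)\cap I(\bG')$ and $\bG'\ne\mathbf0$. Then $\nu_i(\bG)\le\nu_i(\bG')$.
\end{proposition}

\begin{proof}
Put $\phi=\phi_{\bG'\bG}$ and $\psi=\phi_{\bG\bG'}$. The collection $\bG,\bG',S\bG,S\bG'$ is admissible for $\mu$. Let $\phi_{S\bG',S\bG}$ be the transport of $\phi$ by $S$. By Proposition \ref{prop:limit},
\begin{align*}
\phi\tau&=\phi_{\bG'\bG}\,\phi_{\bG,S\bG}\,S_*\simeq\phi_{\bG',S\bG}\,S_*,\\
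\tau'\phi&=\phi_{\bG',S\bG'}\,\phi_{S\bG',S\bG}\,S_*\simeq\phi_{\bG',S\bG}\,S_*.
\end{align*}
If $\bG=\mathbf0$, the factor $\phi_{\bG,S\bG}$ is absent and we take $\phi_{\bG',S\bG}=\phi$. In either case $\phi\tau\simeq\tau'\phi$.

The same computation gives $\psi\tau'\simeq\tau\psi$. If $\bG=\mathbf0$, we choose $\phi_{\bG,S\bG'}$ here to be the transport of $\psi$, so that $\tau\psi=\phi_{\bG,S\bG'}S_*$ holds exactly.

By Lemma \ref{lem:linear}(1), there are $\Lambda_\mu$-linear chain maps $\Phi\simeq\phi$ and $\Psi\simeq\psi$. Then $\Psi\Phi\simeq\psi\phi\simeq\phi_{\bG\bG}$. The last map has a bounded inverse. For $\bG\ne\mathbf0$ this is Lemma \ref{lem:triangular}. For $\bG=\mathbf0$ we have $\mu=0$, and the map is the identity plus terms of level lower by at least $1$, by Proposition \ref{prop:package}(3).

By Lemma \ref{lem:linear}(2), $\Psi\Phi$ is a homotopy equivalence over $\Lambda_\mu$. Now apply Lemma \ref{lem:dominate}.
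\end{proof}

\begin{theorem}\label{thm:ranks}
Let $G\in\Hh_\lambda$ be nondegenerate, with $\lambda\ge0$. For any test points $e,e'$, the number of contractible one-periodic orbits of $G$ in $M$ of index $i$ is at least $\nu_i(\mathbf0)$.
\end{theorem}

\begin{proof}
Two models of the same weight $\lambda$ are admissible for $\mu=\lambda$, by Lemma \ref{lem:tame}. Applying Proposition \ref{prop:compare} in both directions, we see that all models of nondegenerate functions of weight $\lambda$ have the same value $\nu_i(\bG)=:n(\lambda)$. The same proposition gives $n(0)\ge\nu_i(\mathbf0)$.

Fix a model $\bG\ne\mathbf0$ of weight $\lambda$, and take $\kappa$ from Lemma \ref{lem:tame}(2). Let $\mu\ge0$ be so close to $\lambda$ that $\mu\in I(\bG)$, that $|\mu-\lambda|\le1/(100\kappa)$, and that $\Hh_\mu$ contains a nondegenerate $\kappa$-tame function. For a model $\bG'$ of this function, Proposition \ref{prop:compare} applies in both directions and gives $n(\mu)=n(\lambda)$.

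So $n$ is locally constant on $[0,\infty)$, hence constant. Finally, $n(\lambda)\le\rk CFN_i^\lambda(\bG)$, and this rank is the number of orbits of index $i$ by Proposition \ref{prop:free}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The integral inequalities}

\underline{Step 1.} Let $D$ be the Morse complex of $f$ lifted to $\widetilde M$, graded by $\Z_{2N}$. It is a free complex over $A=\Z[\Gamma]$. Let $d_i=\rk D_i$, and let $r_i$ be the rank of $\p_i$ over the fraction field. Then $b_i=d_i-r_i-r_{i+1}$.

Over $\Nov$, the Smith normal form of $\p_{i+1}$ has $r_{i+1}$ nonzero entries, of which exactly $q_i$ are not units. So the minors of $\p_{i+1}$ of size $r_{i+1}-q_i+1$ generate a proper ideal of $\Nov$. Let $F_i$ be their greatest common divisor in the factorial ring $A$. We put $F_i=0$ if there are no nonzero minors of this size.

The {\it leading coefficient} of a nonzero element of $A$ is the coefficient of the largest element of $\Gamma$ occurring in it. Let $\Sigma$ be the set of elements with leading coefficient $\pm1$. They are units of $\Nov$, and $\Sigma^{-1}A$ is a principal ideal domain \cite[Chapter 1]{Farber2004}. The minors therefore generate the ideal $(F_i)$ in $\Sigma^{-1}A$. Since this ideal is proper, $F_i\notin\Sigma$.

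\underline{Step 2.} Let $(\om',\theta',H')$ be $C^\infty$-close to $(\om,\theta,H)$. By nondegeneracy and compactness, the contractible solutions for the two triples correspond bijectively, with the same indices. The number $N$ is unchanged. We choose $[\om']$ rational, and choose $H'$ so that all one-periodic solutions are nondegenerate. Multiplying the triple by a positive integer does not change the equation and makes $[\om']$ integral.

Suppose that $[\theta]=0$, and keep $\theta'=\theta$. Then $F_i\in\Z$ is divisible by some prime $p_i$, so $\p_{i+1}$ has rank at most $r_{i+1}-q_i$ modulo $p_i$. The theorem follows from Proposition \ref{prop:package}(3) and Lemma \ref{lem:dominate} over $\Z((T))$, with $\pp=(p_i)$ and $\pp'=(p_{i-1})$.

Now suppose that $[\theta]\ne0$. The inclusion $\Gamma\subset\R$ can be approximated by homomorphisms $\lambda\xi$, with $\lambda>0$ and $\xi:\Gamma\to\Z$ onto. We choose $\theta'$ in the class $\lambda\xi$. The perturbed equation is then generated by a nondegenerate function of positive weight on the covering $\Mb$ associated with $\xi$.

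Only finitely many $F_i$ are nonzero. If the approximation is close enough, the largest element of $\Gamma$ occurring in such an $F_i$ is also the only one at which $\xi$ is maximal. Let $F_i^\xi$ be the image of $F_i$ under $A\to\Z[z^{\pm1}]$, $g\mapsto z^{-\xi(g)}$. Then either $F_i^\xi=0$, or
$$F_i^\xi=z^m(a_0+a_1z+\dots+a_lz^l),\qquad a_0\ne0,\pm1.$$
The same homomorphism turns $D$ into the Morse complex of $\Mb$.

\underline{Step 3.} There is a test point $e_i=(E,\zeta)$ with $F_i^\xi(\zeta)=0$. If $F_i^\xi=0$, any test point will do. Otherwise let $p$ be a prime dividing $a_0$. If $p$ divides all the $a_j$, take $E=\F_p((z))$. If not, the $p$-adic Newton polygon has a segment of negative slope. So there is a nonzero root $\zeta$ of positive valuation in a finite extension $E$ of $\Q_p$.

All minors considered in Step 1 are multiples of $F_i$, so they vanish at $e_i$. Hence the differential $\p_{i+1}$ of $CFN^0(\mathbf0)$ has rank at most $r_{i+1}-q_i$ at $\pp_0(e_i)$. With $e=e_i$ and $e'=e_{i-1}$ we obtain
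$$\nu_i(\mathbf0)\ge d_i-(r_{i+1}-q_i)-(r_i-q_{i-1})=b_i+q_i+q_{i-1}.$$
Theorem \ref{thm:ranks} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The Novikov ring over a field $\F$ is a field and a $\Nov$-algebra. By the universal coefficient theorem, the total Novikov Betti number over $\F$ is at most $\sum b_i+2\sum q_i$. This gives (1). If there is no contractible solution, the hypothesis of Theorem \ref{thm:main} holds vacuously. Then all $b_i$ and $q_i$ vanish, which gives (2).
\end{proof}

\subsection{A direct argument for field coefficients}

We now derive Corollary \ref{cor:main}(1) using only the fact that a nondegenerate Hamiltonian on a closed symplectic manifold $W$ has at least $\dim H_*(W;\F)$ contractible one-periodic orbits \cite{AB2021,BX2022}.

Assume $[\theta]\ne0$. As in Step 2, pass to a nondegenerate $G\in\Hh_\lambda$ on $\Mb$ with the same number $P$ of contractible orbits in $M$. Let $b$ be the rank of $H_*(\Mb;\F)$ over $\F[z^{\pm1}]$. Ranks of matrices do not increase under $\F[\Gamma]\to\F[z^{\pm1}]$. So $b$ is at least the total Novikov Betti number of $[\theta]$ over $\F$, and it suffices to show that $P\ge b$.

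The orbits of $\check G(t,\cdot)=-G(-t,\cdot)$ are those of $G$, traversed backwards. Choose Hamiltonians $G_\cup$ and $G_\cap$ on $\Mb$, with nondegenerate orbits, such that
$$(G_\cup,G_\cap)=(\check G,G)\ \text{ for }h\le-1,\qquad(G_\cup,G_\cap)=(G,\check G)\ \text{ for }h\ge1.$$
For large $k$, use $G_\cup$ on $\{-k/2\le h\le k/2\}$ and $G_\cap\circ S^k+k\lambda$ on $\{k/2\le h\le3k/2\}$. Near $h=k/2$ both equal $G$. Near $h=3k/2$ the second equals $\check G\circ S^{2k}$. So they define a Hamiltonian on the closed manifold $W_k=\Mb/S^{2k}$.

Its orbits have length bounded independently of $k$. Hence it is nondegenerate and has $2kP+O(1)$ contractible orbits. By the Wang sequence, $H_*(\Mb;\F)/(z^{2k}-1)$ embeds in $H_*(W_k;\F)$, and this quotient has dimension at least $2kb$. Thus $2kP+O(1)\ge2kb$, and letting $k\to\infty$ gives $P\ge b$. \qed

\section{Concluding remarks}\label{sec:concl}

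1. {\it The torsion term can be the whole bound.} Let $K$ be the connected sum of $m$ copies of the knot $5_2$. Its Alexander module is $(\Z[z^{\pm1}]/\Delta_0)^m$, where $\Delta_0=2z^2-3z+2$. Write $K$ as a closed braid with axis $L$, and let $Y_0$ be the exterior of $K\cup L$. The double $Y$ of $Y_0$ fibers over the circle, so $Y\times S^1$ is symplectic \cite{Thurston1976}. Let $\xi\in H^1(Y;\Z)$ be the linking number with $K$ on both halves.

The class $\xi$ is nonzero on both boundary tori of $Y_0$ and on the solid torus around $L$, so these have zero Novikov homology. By the Mayer--Vietoris sequence, $HN_*(Y,\xi)=(\Z((z))/\Delta_0)^{2m}$, concentrated in degree one. Put
$$M=Y\times S^1\times\mathbb{CP}^1\times\mathbb{CP}^2.$$
If the areas of the two lines are not in the ratio $2:3$, then $M$ is not weakly monotone. For $[\theta]=\lambda\xi$ with $\lambda>0$, the Novikov homology of $M$ is a sum of $24m$ copies of $\Z((z))/\Delta_0$. The polynomial $\Delta_0$ is nonzero over every field, so all Novikov Betti numbers vanish over all fields. Theorem \ref{thm:main} gives at least $48m$ contractible solutions.

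\medskip

2. {\it The cyclic grading is necessary, and the bound can be attained.} In \cite{OpenAI2026} one finds a simply connected closed K\"ahler manifold $X$ with $N=1$ and a nondegenerate Hamiltonian diffeomorphism of $X$ with exactly $B$ fixed points. Here $B$ is the bound of Proposition \ref{prop:bx}, while the stable Morse number of $X$ is $B+32$. By Smale's theorem \cite{Smale1962}, $B+32$ is also the $\Z$-graded version of that bound.

Let $\alpha$ be a closed 1-form on a surface $\Sigma_2$ of genus two whose only zeros are two saddles. A nonconstant contractible closed orbit of its symplectic flow would bound a disk containing zeros of total index $1$. So for every $\lambda>0$, the flow of $\lambda\alpha$ has exactly two contractible one-periodic orbits, and both are nondegenerate. The Novikov homology of $\alpha$ is free of rank two.

The product equation on $X\times\Sigma_2$ therefore has nonzero Calabi invariant and exactly $2B$ contractible solutions. This equals the bound of Theorem \ref{thm:main}. The $\Z$-graded Novikov bound is $2B+64$. In particular, the least number of zeros of a Morse form in the class $[\theta]$ is not in general a lower bound for $\#\Pp(\om,\theta,H)$.

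\medskip

3. {\it A case where the Morse--Novikov number is a lower bound.} Suppose that $\pi_1(M)=\Z$, $2n\ge6$, $[\theta]\ne0$, and $N=0$ or $N\ge n$. Then no torsion is merged by the cyclic grading. By Farber's theorem \cite{Farber1985}, the class $[\theta]$ contains a Morse form with exactly $\sum b_i+2\sum q_i$ zeros. So Theorem \ref{thm:main} bounds $\#\Pp(\om,\theta,H)$ below by the least number of zeros of a Morse form in this class. The flows of small positive multiples of such a form give equality.

\medskip

4. Theorem \ref{thm:main} can be applied to finite coverings of $M$, but otherwise it does not use the noncommutative structure of $\pi_1(M)$. We do not know whether an analogous bound holds over the Novikov completion of $\Z[\pi_1(M)]$ for all Calabi invariants, since Lemma \ref{lem:prime} relies on commutativity. For small Calabi invariant, Barraud and Gadbled \cite{BG2021} obtain constraints from the Novikov fundamental group.

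\end{document}
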